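\documentclass[10pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\IG}[1]{\mathcal{I}_{#1}}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}

\title{Approximate Maximum Matchings in Disk Graphs\\
       without Dynamic Data-Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Har-Peled and Yang that a
  $(1-\eps)$-approximate maximum matching in the intersection graph of
  $n$ arbitrary disks can be computed, with high probability, in
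  $O(2^{8/\eps} n \log^{12} n)$ time. The earlier proofs rest on
  dynamic nearest-neighbor searching under additive weights. Here the
  disks are thrown into random buckets instead, and the only result
  used without proof is point location in a static Voronoi diagram.
  The running time improves to $O(\eps^{-4} 2^{4/\eps} n \log^4 n)$.
\end{abstract}

\section{Introduction}

\paragraph{Disk intersection graphs.}
A set of $n$ disks in the plane defines a graph, in which two disks are
adjacent when they meet. In a graph with $m$ edges, a matching of at
least $1-\eps$ times the maximum size can be found in
$O(m\eps^{-1}\log \eps^{-1})$ time \cite{DP14}. For disks $m$ may be
quadratic in $n$, so a near linear algorithm has to work without
listing the edges.

\paragraph{Matchings in disk graphs.}
Efrat, Itai and Katz \cite{EIK01} handled geometric bipartite graphs by
running the Hopcroft--Karp algorithm \cite{HK73} on top of a
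data-structure that finds a neighbor of a vertex and then deletes it.
Bonnet, Cabello and Mulzer \cite{BCM20} gave exact algorithms for disks
of low density, or of comparable radii. For arbitrary disks, Har-Peled
and Yang \cite[Theorem~4.6]{HY22} obtained a $(1-\eps)$-approximation in
$O(2^{8/\eps} n\log^{12} n)$ time, with high probability. They reduce
to the bipartite case by the random coloring of Lotker, Patt-Shamir and
Pettie \cite{LPP15}, and then follow Efrat et al. Bhore and Chan
\cite{BC25} used the same ingredients to maintain such a matching as
disks are inserted and deleted.

\paragraph{The cost of deletions.}
Finding a neighbor of a disk in a \emph{fixed} set of disks is a
classical application of Voronoi diagrams. Supporting deletions in
polylogarithmic time is much harder, and most of the work behind the
above theorem is spent there. Its proof invokes the data-structure of
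Kaplan et al.\ \cite{KMRSS20}, which maintains a lower envelope of
surfaces in three dimensions using vertical shallow cuttings. Faster
structures have appeared since \cite{Liu22,Wan26}, and they would lower
the exponent $12$. However, we know of no proof of the theorem that
avoids such a structure.

\subsection{Our results}

We prove the theorem of Har-Peled and Yang, with no assumption on the
radii or the density, using static Voronoi diagrams alone. There are
three steps, each proved in full; see also Table~\ref{table:results}.

\begin{enumerate}[label=(\Alph*)]
\item \textsf{Maximal matching.} To match one set of disks against
  another, we throw both into a random number of random buckets, and
  let each disk of the first set propose to any neighbor in its bucket.
  In expectation this destroys an $\Omega(1/\log n)$ fraction of the
  edges (Section~\ref{sec:maximal}). This step replaces the dynamic
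  data-structure, and is the main contribution.

  Matching by random proposals goes back to Israeli and Itai
  \cite{II86}, and our case analysis resembles that of Dobzinski, Nisan
  and Oren \cite{DNO14}. Those algorithms need independent uniform
  neighbors. These can be obtained from emptiness queries on random
  subsets, see Mehra, Mukhopadhyay and Shah \cite{MMS26}, but in our
  setting every new subset costs a new Voronoi diagram. The point is
  that one partition, shared by all the queries, is random enough.
  Random vertex partitions were used for parallel matching by Czumaj et
  al.\ \cite{CLMMOS18}, and emptiness queries on samples of varying
  density by Aronov and Har-Peled \cite{AH08}.

\item \textsf{Bipartite matching.} In place of Hopcroft--Karp we use the
  auction of Assadi, Liu and Tarjan \cite{ALT21} (see also
  \cite{DGS86}), which needs only maximal matchings. Its analysis by
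  augmenting paths is due to Konrad et al.\ \cite{KNWW26}. Our variant
  visits the prices in increasing order, so that progress follows from
  counting sales (Section~\ref{sec:bipartite}).

\item \textsf{General matching.} We keep the random coloring of Lotker
  et al.\ \cite{LPP15}, but color each matched edge as a unit, as
  McGregor \cite{McG05} does. We then solve the bipartite instance from
  scratch and keep the larger matching. The analysis is a computation
  of the expected gain, with no epochs and no Chernoff bound
  (Section~\ref{sec:general}).
\end{enumerate}

The other results of \cite{HY22}, on unit disks and on estimating the
size of the matching, are not considered here. Our intermediate bound
for the bipartite case has a worse dependence on $\eps$ than theirs,
which does not affect the final theorem.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{|l|l|l|l|l|}
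    \hline
    Graph & Quality & Running time & Ref & Data-structure\\
    \hline\hline
    Bipartite & $1-\eps$ & $O(\eps^{-1} n\log^{11} n)$
      & \cite{HY22} & Dynamic\\
    General & $1-\eps$ & $O(2^{8/\eps} n\log^{12} n)$
      & \cite{HY22} & Dynamic\\
    \hline\hline
    Bipartite & Maximal & $O(n\log^3 n)$ expected
      & Lemma~\ref{lem:maximal} & Static\\
    Bipartite & $1-\eps$ & $O(\eps^{-3} n\log^3 n)$ expected
      & Lemma~\ref{lem:auction} & Static\\
    General & $1-\eps$ & $O(\eps^{-4}2^{4/\eps} n\log^4 n)$
      & Theorem~\ref{thm:main} & Static\\
    \hline
  \end{tabular}
  \caption{Matchings for $n$ arbitrary disks.}
  \label{table:results}
\end{table}

\section{Preliminaries}

\subsection{Notations}

Throughout, $\DS$ is a set of $n \geq 2$ closed disks in the plane, and
$\IG{\DS}$ is its intersection graph. For disjoint sets
$X,Y\subseteq \DS$, the bipartite graph $\IG{X,Y}$ consists of the edges
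of $\IG{\DS}$ between $X$ and $Y$. We write $\mu(G)$ for the size of a
maximum matching in a graph $G$. The model of computation is the usual
real RAM, with access to uniform random integers.

\subsection{Voronoi diagrams}

The additively weighted Voronoi diagram of $m$ points $c_i$, with real
weights $w_i$, partitions the plane according to which $i$ minimizes
$\|p-c_i\|+w_i$. It has complexity $O(m)$, and Fortune's sweep
\cite{For87} builds it in $O(m\log m)$ time. Within the same time it can
be prepared for point location with $O(\log m)$ query time \cite{ST86}.
Both algorithms are deterministic.

A disk with center $p$ and radius $r$ meets a disk with center $c_i$ and
radius $r_i$ exactly when $\|p-c_i\|-r_i\leq r$. So, taking $w_i=-r_i$,
it suffices to test the one disk whose cell contains $p$. This gives the
only result that we use without proof.

\begin{fact}[\cite{For87,ST86}]\label{fact:static}
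  A set $Y$ of $m \leq n$ disks can be preprocessed in $O(m\log n)$
  time, so that given a query disk, one can find in $O(\log n)$ time a
  disk of $Y$ that meets it, or report that there is none. The answer
  depends only on $Y$ and on the query disk.
\end{fact}

\subsection{Background on matchings}

A vertex is \emph{free} for a matching $M$ if no edge of $M$ covers it,
and $M$ is \emph{maximal} if no two free vertices are adjacent. An
\emph{augmenting path} joins two free vertices, and its edges lie
alternately outside and inside $M$. Exchanging the two kinds of edges
along $s$ vertex-disjoint augmenting paths enlarges $M$ by $s$. We need
the standard converse.

\begin{lemma}\label{lem:paths}
  A matching $M$ in a graph $G$ has $\mu(G)-|M|$ vertex-disjoint
  augmenting paths.
\end{lemma}

\begin{proof}
  Let $M^\star$ be a maximum matching. The components of the symmetric
  difference $M\oplus M^\star$ are alternating paths and cycles. A
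  component with more edges from $M^\star$ than from $M$ has exactly one
  more, and is an augmenting path. The total excess is $\mu(G)-|M|$.
\end{proof}

\section{Approximate maximum matching for general disks}

\subsection{Maximal matching via random buckets}
\label{sec:maximal}

\begin{lemma}\label{lem:maximal}
  Given disjoint sets $X,Y\subseteq\DS$, one can compute a maximal
  matching in $\IG{X,Y}$ in $O(n\log^3 n)$ expected time.
\end{lemma}

\begin{proof}
  Let $L=\lfloor\log_2 n\rfloor+1$. As long as $\IG{X,Y}$ has an edge,
  which we test using Fact~\ref{fact:static}, perform the following
  round.
  \begin{enumerate}[label=(\roman*),itemsep=0pt]
  \item Pick $q$ uniformly from $\{1,2,4,\ldots,2^{L-1}\}$. Place every
    disk of $X\cup Y$ in one of $q$ buckets, uniformly and
    independently.
  \item In each bucket, preprocess the disks of $Y$ by
    Fact~\ref{fact:static}, and query with the disks of $X$. A disk
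    whose query finds a neighbor \emph{proposes} to that neighbor.
  \item Every disk of $Y$ that received a proposal is matched to one of
    its proposers. Remove the matched disks from $X$ and $Y$.
  \end{enumerate}
  A round takes $O(n\log n)$ time, and the final matching is maximal. It
  remains to bound the number of rounds.

  Fix a disk $x\in X$ that has degree $d\geq1$ at the start of a round,
  and let $\Delta$ be the number of its edges that disappear in this
  round. With probability $1/L$ we have $d/2<q\leq d$; condition on this
  event. The number $h$ of buckets that contain a neighbor of $x$ then
  satisfies
  \begin{equation*}
    \Ex{h} = q\bigl(1-(1-1/q)^d\bigr) \geq q(1-1/e) \geq d/4 .
  \end{equation*}
  Now fix the buckets of all the disks except $x$. This determines the
  proposals of all the other disks of $X$. It also determines, in each
  of the $h$ buckets, a \emph{candidate}: the neighbor to which $x$
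  would propose if it landed there. There are two cases.
  \begin{itemize}[itemsep=0pt]
  \item At least $h/2$ candidates receive a proposal from a disk other
    than $x$. All of these are removed, so $\Delta\geq h/2$.
  \item At least $h/2$ candidates receive no such proposal. With
    probability at least $h/(2q)$, the disk $x$ lands with one of these
    and is its only proposer. Then $x$ is removed, and $\Delta=d\geq q$.
  \end{itemize}
  In both cases the conditional expectation of $\Delta$ is at least
  $h/2$. Removing the conditioning gives $\Ex{\Delta}\geq d/(8L)$.

  Summing over $x \in X$, a round removes in expectation at least a
  $1/(8L)$ fraction of the edges. The probability that any edge is left
  after $t$ rounds is therefore at most $n^2e^{-t/(8L)}$, and the
  expected number of rounds is $O(L\log n)=O(\log^2 n)$.
\end{proof}

\subsection{The bipartite case}
\label{sec:bipartite}

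\begin{lemma}\label{lem:auction}
  Given disjoint sets $A,B\subseteq\DS$ and an integer $k\geq1$, one can
  compute a matching in $H=\IG{A,B}$ of size at least $(1-2/k)\mu(H)$,
  in $O(k^3n\log^3 n)$ expected time.
\end{lemma}

\begin{proof}
  Start with $M=\emptyset$, and give every $b\in B$ the \emph{price}
  $p(b)=0$. Perform $k^2$ passes. A pass sets $F$ to be the free disks
  of $A$, and then runs the following step for $j=0,\ldots,k-1$.
  \begin{quote}
    Using Lemma~\ref{lem:maximal}, compute a maximal matching between
    $F$ and $\{b\in B \mid p(b)=j\}$. For each of its edges $ab$,
    \emph{sell} $b$ to $a$: put $ab$ in $M$ in place of the old edge at
    $b$ (if any), remove $a$ from $F$, and set $p(b)=j+1$.
  \end{quote}
  A disk of $A$ that loses its mate joins $F$ only in the next pass.
  There are $k^3$ steps, which gives the running time.

  When step $j$ begins, every neighbor of a disk of $F$ has price at
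  least $j$. This is trivial for $j=0$. If $a$ is still in $F$ after
  step $j$, then by maximality all its neighbors of price $j$ were just
  sold, which gives the claim for $j+1$. As prices never fall, at the
  end of a pass we have:
  \begin{enumerate}[label=(\alph*),itemsep=0pt]
  \item every neighbor of a disk of $F$ has price $k$, and
  \item if $ab\in M$, then every neighbor of $a$ has price at least
    $p(b)-1$.
  \end{enumerate}
  For (b), consider the step in which $b$ was last sold.

  Let $\mu=\mu(H)$. A disk of $B$ is sold at most $k$ times, and it
  stays matched from its first sale on. So $|M|$ never decreases, and
  there are at most $k\mu$ sales overall. Hence some pass has at most
  $\mu/k$ sales. Consider $M$ at the end of this pass, together with the
  $\mu-|M|$ augmenting paths of Lemma~\ref{lem:paths}. Each of them
  starts at a free disk of $A$, which either lost its mate during the
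  pass or is still in $F$.

  At most $\mu/k$ paths are of the first kind. Let
  $a_0b_0a_1b_1\ldots a_tb_t$ be a path of the second kind, where
  $a_ib_{i-1}\in M$ for $i=1,\ldots,t$. Then $p(b_0)=k$ by (a), and
  $p(b_i)\geq p(b_{i-1})-1$ by (b), while $p(b_t)=0$ because $b_t$ is
  free. Thus the path contains $t\geq k$ edges of $M$, and there are at
  most $|M|/k\leq\mu/k$ such paths. We conclude that
  $\mu-|M|\leq2\mu/k$.
\end{proof}

\subsection{From the bipartite case to the general case}
\label{sec:general}

\subsubsection{The algorithm}

Given $\eps\in(0,1)$, let $k=\lceil(4/\eps)\,2^{1/\eps}\rceil$. Start
with $M=\emptyset$, and repeat the following iteration $k$ times.
\begin{quote}
  For each edge of $M$, toss a fair coin to decide which endpoint is red
  and which is blue. Color each free disk red or blue by a fair coin of
  its own. Apply Lemma~\ref{lem:auction}, with parameter $k$, to the
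  graph $H$ of all red--blue intersections. If the resulting matching is
  larger than $M$, it replaces $M$.
\end{quote}

\subsubsection{Analysis}

\begin{lemma}\label{lem:general}
  Let $\mu=\mu(\IG{\DS})$. With probability at least $1/2$, the final
  matching has size at least $(1-\eps)\mu$.
\end{lemma}

\begin{proof}
  We may assume $\mu\geq1$. Call $M$ \emph{small} if
  $r=\mu-|M|>\eps\mu$, and consider an iteration that starts with a
  small $M$. Take the $r$ augmenting paths of Lemma~\ref{lem:paths}, and
  let the $i$th one contain $\ell_i-1$ edges of $M$. The paths are
  disjoint, so $\sum_i\ell_i\leq|M|+r=\mu$.

  The colors along the $i$th path are decided by $\ell_i+1$ independent
  coins, and exactly two outcomes make them alternate. Hence this path
  lies in $H$ with probability $2^{-\ell_i}$. All of $M$ lies in $H$,
  and can be augmented along every path that does. By convexity,
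  \begin{equation*}
    \Ex{\mu(H)}-|M|
    \;\geq\; \sum_{i=1}^r 2^{-\ell_i}
    \;\geq\; r\,2^{-\mu/r}
    \;\geq\; \eps\mu\,2^{-1/\eps}
    \;\geq\; \frac{4\mu}{k}.
  \end{equation*}
  The matching of Lemma~\ref{lem:auction} falls short of $\mu(H)$ by at
  most $2\mu/k$. So this iteration increases $|M|$ by at least $2\mu/k$
  in expectation.

  Let $f$ be the probability that the final matching is small. Since
  $|M|$ never decreases, each of the $k$ iterations starts with a small
  matching with probability at least $f$. The expected final size is
  thus at least $k\cdot f\cdot 2\mu/k=2f\mu$. It is also at most $\mu$,
  and so $f\leq1/2$.
\end{proof}

\subsubsection{The result}

\begin{theorem}\label{thm:main}
  For any set $\DS$ of $n$ disks in the plane and any $\eps\in(0,1)$,
  there is a randomized algorithm that outputs a matching of $\IG{\DS}$
  in
  \begin{equation*}
    O\bigl(\eps^{-4}\,2^{4/\eps}\,n\log^4 n\bigr)
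    = O\bigl(2^{8/\eps}\,n\log^4 n\bigr)
  \end{equation*}
  worst-case time. The matching has size at least
  $(1-\eps)\mu(\IG{\DS})$ with probability at least $1-n^{-c}$, where
  $c>0$ is any prescribed constant.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:auction}, the expected running time of the above
  algorithm is at most some $T=O(k^4n\log^3 n)$. Abort it after time
  $4T$, returning the empty matching. By Markov's inequality and
  Lemma~\ref{lem:general}, it still succeeds with probability at least
  $1/2-1/4$. Perform $\lceil c\log_{4/3}n\rceil$ independent runs, and
  output the largest matching found. Finally,
  $k^4=O(\eps^{-4}2^{4/\eps})$ and $1/\eps\leq2^{1/\eps}$.
\end{proof}

\begin{remark}
  Geometry enters only through Fact~\ref{fact:static}. If a family of
  shapes has such a static structure, with $O(m\tau(n))$ preprocessing
  time and $O(\tau(n))$ query time for some $\tau(n) \geq 1$, then the
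  same proof applies to its intersection graphs. The running time
  becomes $O(\eps^{-4}2^{4/\eps}\,n\,\tau(n)\log^3 n)$.
\end{remark}

\end{document}
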